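\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\nin{\noindent}
\def\bs{\bigskip}
\def\ms{\medskip}
\def\A{{\mathbf A}}
\def\C{{\mathbf C}}
\def\F{{\mathbf F}}
\def\LL{{\mathbf L}}
\def\PP{{\mathbf P}}
\def\Q{{\mathbf Q}}
\def\Sp{{\mathbf S}}
\def\Z{{\mathbf Z}}
\def\Bc{{\mathcal B}}
\def\Ec{{\mathcal E}}
\def\Fc{{\mathcal F}}
\def\Gc{{\mathcal G}}
\def\Hc{{\mathcal H}}
\def\Mc{{\mathcal M}}
\def\Nc{{\mathcal N}}
\def\Qc{{\mathcal Q}}
\def\Sc{{\mathcal S}}
\def\X{{\mathcal X}}
\def\bu{\bullet}
\def\ep{\varepsilon}
\def\La{\Lambda}
\def\Om{\Omega^{\infty}}
\def\BP{{\rm BP}}
\def\BPu{\underline{\rm BP}}
\def\Ch{{\rm Ch}}
\def\DM{{\rm DM}}
\def\Hom{{\rm Hom}}
\def\HS{{\rm HS}}
\def\Lm{L_{\rm mot}}
\def\MGL{{\rm MGL}}
\def\MU{{\rm MU}}
\def\MZ{{\rm M}\Z}
\def\re{{\rm Re}\,}
\def\Sym{{\rm Sym}}

\begin{document}
\title[Symmetric products and integral weights]
{Symmetric Products, Integral Weights, and Complex Cobordism}
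\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The theorem of Maxim, Saito and Sch\"urmann on the mixed Hodge
structure of symmetric products is a statement over $\Q$.
We prove a version over $\Z$, including the weight filtration on
torsion, for geometric complexes on any quasi-projective variety.
The symmetric algebra is replaced by the homology of infinite loop
spaces of complex cobordism. This gives the generating series of the
symmetric products in the Grothendieck ring of integral Hodge
structures. For a smooth projective variety, its $p$-local part is an
explicit product of Macdonald type if and only if the Thom
homomorphism splits at $p$. The product formula holds for all
quasi-projective varieties of dimension at most $p$, and this bound is
sharp for every prime $p$.
\end{abstract}
\maketitle

\centerline{\bf Introduction}

\bs\nin
Let $X$ be a complex quasi-projective variety, and $\Sc^nX$ its $n$-th
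symmetric product. For a bounded complex $\Mc$ of mixed Hodge modules
on $X$, Maxim, Saito and Sch\"urmann ([MSS], Th.~1 and Cor.~1)
construct $\Sc^n\Mc$ and an isomorphism of mixed Hodge structures
$$\bigoplus_{n\ge0}H^{\bu}(\Sc^nX,\Sc^n\Mc)=\Sym\,H^{\bu}(X,\Mc),
\leqno(0.1)$$
and likewise with compact supports. Here $\Sym$ is the free
graded-commutative algebra. This contains the formulas of Macdonald
[Ma] and Cheah [Ch]. The proof averages over the symmetric group, so it
needs rational coefficients.

The groups $H_{\bu}(\Sc^nX,\Z)$ are known by work of Dold [Do] and
Milgram [Mi]. They carry the weight filtration of Gillet and Soul\'e
[GS], which exists for any coefficients and is not determined by the
rational one. One needs the corresponding spectral sequence to get
additive invariants of the singular varieties $\Sc^nX$. As far as we
know, it has been accessible in two cases: when the motive of $X$ is a
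sum of Tate motives, by Voevodsky [V3], and for $n=2$ with coefficients
$\F_2$, by a calculation of Totaro [To].
In this paper we determine it for all $X$, $n$ and coefficient groups.

Fix a projective compactification $\overline X$. A {\it geometric
complex} on $X$ is a simplicial object $(Y_{\bu},D_{\bu})$ in the
category of pairs formed by a projective variety over $\overline X$ and
a closed subvariety containing the preimage of $\overline X\setminus X$.
We denote it by the complex it represents,
$$\Mc={\rm Tot}\,Rf_{\bu\,!}\Z,\qquad f_s:Y_s\setminus D_s\to X.$$
Examples are $\Z_X$ and, more generally, $Rf_!\Z_U$ for any
quasi-projective $f:U\to X$. We define $\Sc^n\Mc$ by the pairs
$(\Sc^nY_s,\partial_n)$, where $\partial_n$ consists of the cycles
meeting $D_s$. Over $\Q$ this is the symmetric product of [MSS], by the
K\"unneth formula. It is convenient to use homology. We write
$H_{\bu}(X,\Mc;A)$ for the reduced homology of $|Y_{\bu}/D_{\bu}|$ with
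coefficients in $A$. This is the theory dual to $H_c^{\bu}(X,\Mc)$, and
it is Borel--Moore homology if $\Mc=\Z_X$.

A {\it resolution} of $\Mc$ is a simplicial pointed smooth projective
variety $X_{\bu}$ with an identification of the motives of $|X_{\bu}|$
and $|Y_{\bu}/D_{\bu}|$. The cone of a morphism of smooth hyperenvelopes
of $D_{\bu}\to Y_{\bu}$ is one, see [GS]. The weight spectral sequence
$$E^2_{s,j}(X,\Mc;A)=H_s\bigl(\widetilde H_j(X_{\bu},A)\bigr)
\Longrightarrow H_{s+j}(X,\Mc;A)$$
is independent of the resolution.

Let $\MU$ be the complex cobordism spectrum. Polynomial generators of
$\pi_{\bu}\MU$ give a map of associative ring spectra
$P:=\bigwedge_{i\ge1}\bigvee_{n\ge0}\Sp^{2in}\to\MU$. The bar
construction $K_s=\MU\wedge P^{\wedge s}$ is a simplicial resolution of
the Eilenberg--MacLane spectrum $H\Z$. Consider the simplicial space
$$\Ec_s=\Om(K_s\wedge X_s),\qquad
|\Ec_{\bu}|=\Om(H\Z\wedge|X_{\bu}|).$$
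For any connective spectrum $E$ we have
$$H_{\bu}(\Om E,\Q)=\Q[\pi_0E]\otimes\Sym\,H_{>0}(E,\Q).\leqno(0.2)$$
We give $H_{2i}(K_s,\Q)$ the type $(-i,-i)$. Then (0.2) puts (inductive
limits of) pure Hodge structures on $H_{\bu}(\Ec_s,\Z)$, and mixed Hodge
structures on $H_{\bu}(|\Ec_{\bu}|,\Z)$.

\ms\nin
{\bf Theorem~1.} {\it Let $\Mc$ be a geometric complex on a complex
quasi-projective variety $X$ with $H^0_c(X,\Mc)=0$, and let $A$ be an
abelian group. The direct sum of the weight spectral sequences of the
$\Sc^n\Mc$ is isomorphic, from $E^2$ on, to the homology spectral
sequence of $\Ec_{\bu}$. In particular
$$\aligned\bigoplus_{n\ge0}E^2_{s,j}(\Sc^nX,\Sc^n\Mc;A)
&\cong H_s\bigl(H_j(\Ec_{\bu},A)\bigr),\\
\bigoplus_{n\ge0}H_{\bu}(\Sc^nX,\Sc^n\Mc;A)
&\cong H_{\bu}(|\Ec_{\bu}|,A),\endaligned$$
and the weight filtration corresponds to the filtration by skeleta.
For $A=\Z$ these are isomorphisms of integral mixed Hodge structures.}

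\ms
For $A=\Q$ we get back the dual form of (0.1) with compact supports.
The condition on $H^0_c$ is harmless for constant coefficients: if $X$
is compact and connected, the motive of $\Sc^nX$ is the sum of the
compactly supported motives of $\Sc^i(X\setminus\{x\})$ for $i\le n$.
We say nothing new about Hodge modules that are not of geometric origin,
for which we know no integral weight filtration.

\ms\nin
{\bf Corollary~1.} {\it For any continuous map $X\to X'$ of connected
smooth projective varieties, the induced map
$H_{\bu}(\Sc^nX,A)\to H_{\bu}(\Sc^nX',A)$ preserves the weight
filtration.}

\ms
We turn to generating series. Let $\HS_j$ be the category of finitely
generated abelian groups with a pure Hodge structure of weight $-j$ on
their rationalization. Let $K^{\oplus}$ denote the Grothendieck group
for direct sums. The group $R=\prod_{j\ge0}K^{\oplus}(\HS_j)\,q^j$ is a
ring under
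$$[H]q^i\cdot[H']q^j=[H\otimes H']q^{i+j}+[{\rm Tor}(H,H')]q^{i+j+1}.$$
There is a unique homomorphism $e$ from the Grothendieck ring of
varieties to $R$ with $e(X)=\sum_j[H_j(X,\Z)]q^j$ for $X$ smooth
projective, see [GS], [Ek]. Set
$$L=e(\A^1),\qquad\zeta_X(t)=\sum_{n\ge0}e(\Sc^nX)\,t^n.$$
Since $\zeta_X=\zeta_D\,\zeta_{X\setminus D}$ for $D\subset X$ closed,
it is enough to know $\zeta_X$ for $X$ smooth projective.

\ms\nin
{\bf Theorem~2.} {\it Let $X$ be smooth projective, and set
$$\Psi_k=\sum_j\bigl[H_j(\Om\Sigma^{2k}(\MU\wedge X_+),\Z)\bigr]q^j
\in R\qquad(k\ge1),$$
where $\Sp^{2k}$ has type $(-k,-k)$. Then
$$\zeta_X(L^k)=\prod_{l\in\Z}\Psi_{k+l(3l-1)/2}^{(-1)^l}
\qquad(k\ge1),$$
and these values determine $\zeta_X(t)$.}

\ms
To make this explicit, fix a prime $p$ and set $\La=\Z_{(p)}$.
Forgetting Hodge structures and tensoring with $\La$, we get a ring
$R_p$ and elements $e_p(X)$, $\zeta_{X,p}(t)$. Write
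$$e_p(X)=\sum_a\Bigl(b_a+\sum_{r\ge1}c_{a,r}[\Z/p^r]\Bigr)q^a.$$
Given $a$, let $\ep\in\{0,1\}$ be its parity, and set
$x_a=q^{a+\ep}t$ and
$$G^{\ep}_r(x)=1+q^{-\ep}\sum_{n\ge1}[\La/p^rn\La]\,x^n,\qquad
Z_{a,r}(t)=\prod_{j=0}^{r-1}
\frac{G^{\ep}_{r-j}(x_a^{p^j})}{G^{\ep}_{r-j}(x_a^{p^{j+1}})}.$$
The integral form of Macdonald's formula is
$$\zeta_{X,p}(t)=\prod_a\bigl(1-(-q)^at\bigr)^{-(-1)^ab_a}
\prod_{a,r}Z_{a,r}(t)^{c_{a,r}}.\leqno(0.3)$$
The ring homomorphism $R_p\to\Z[[q]]$ with $[\Z/p^r]\mapsto1+q$ turns
$e_p$ into the virtual Poincar\'e polynomial over $\F_p$, and
$$Z_{a,r}(t)\longmapsto\frac{1+q^{1-2\ep}x_a}{1-x_a}\cdot
\frac{1-x_a^{p^r}}{1+q^{1-2\ep}x_a^{p^r}}.\leqno(0.4)$$
The first fraction is what Macdonald's formula would predict from the
Betti numbers over $\F_p$. The second is a correction term.

\ms\nin
{\bf Theorem~3.} {\it For a smooth projective variety $X$ the following
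are equivalent$\,:$

\nin{\rm(a)} Formula $(0.3)$ holds.

\nin{\rm(b)} The image of $(0.3)$ under $R_p\to\Z[[q]]$ holds.

\nin{\rm(c)} The Thom homomorphism
$\MU_{\bu}(X)\otimes\La\to H_{\bu}(X,\La)$ has an additive section.}

\ms\nin
{\bf Corollary~2.} {\it Formula $(0.3)$ holds for smooth projective
varieties without $p$-torsion in homology, and for all quasi-projective
varieties of dimension at most $p$. For every $p$ it fails for some
smooth projective variety of dimension $p+1$.}

\ms
The main step is a purity statement for the motive of
$\Om(\MGL\wedge Y_+)$, where $\MGL$ is algebraic cobordism and $Y$ is
any smooth projective variety. It is suggested by Hopkins' Wilson space
hypothesis ([BEH], Conj.~1.6), which concerns the case of a point.
One weight bound holds because symmetric products are proper. The other
holds because Hilbert schemes of complete intersection points are
smooth. We connect the two by theorems of Hopkins--Morel--Hoyois [Ho]
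and of Elmanto, Hoyois, Khan, Sosnilo and Yakerson [EHK].

\ms
Section 1 sets up integral weights for infinite loop spaces. Section 2
contains the purity statement and the proofs of Theorems~1 and 2.
Section 3 is topological, and proves Theorem~3.

\bs\bs
\centerline{\bf 1. Motives and integral weights}

\bs\nin
{\bf 1.1.~Motivic spaces and motives.}
Varieties are reduced, separated and of finite type over $\C$.
We use the $\infty$-categories of motivic spaces and spectra [MV], and
the $\infty$-category $\DM$ of effective motives with integral
coefficients [V1]. Let $\Lm$ be motivic localization, $T$ the pointed
projective line, and $\LL=\Z(1)[2]$. The motive functor $M$ and the
Betti realization ${\rm Re}$ are symmetric monoidal and preserve
colimits. For a pair $(Y,D)$ of projective varieties,
$M^c(Y\setminus D)$ is the cofiber of $M(D)\to M(Y)$.

Forgetting transfers gives a colimit-preserving functor $\gamma$ from
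$\DM$ to motivic spectra. It satisfies $\gamma M(V)=\MZ\wedge V_+$ for
$V$ smooth, where $\MZ$ represents motivic cohomology [RO].
If $N$ is the motive of a simplicial presheaf with transfers $\Gc$, then
$\Om\gamma N=\Lm\Gc$ by cancellation [V2]. The composition
$\re\gamma$ is the singular chain functor $C_{\bu}:\DM\to D(\Z)$.

A singular variety $V$ defines a presheaf on smooth varieties, whose
motive and Betti realization are the usual $M(V)$ and $V(\C)$.
Indeed, the left Kan extension of this presheaf to all schemes of finite
type maps to $V$, and the map is an equivalence on smooth schemes.
It is therefore a cdh-local equivalence by resolution of singularities,
and both functors satisfy cdh descent. See also [V3], Sect.~1.

\ms\nin
{\bf 1.2.~Weights.}
The effective Chow motives form the heart $\Ch$ of a bounded weight
structure on the compact objects of $\DM$, see [Bo]. Hence an additive
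functor $\Phi$ from $\Ch$ to a stable $\infty$-category has a unique
exact extension $\widetilde\Phi$ to compact motives ([So], Sect.~3).
If the target is $D(\Z)$, we extend further to $\DM$ by filtered
colimits. In the same way $e$ extends to a ring homomorphism on the
Grothendieck ring of compact motives, and $e(X)=e(M^c(X))$.

Following [HP], let $W^j$ be the extension of
$\tau_{\ge j}(C_{\bu}\otimes A)$. These functors filter
$W^0=C_{\bu}\otimes A$. Since they preserve geometric realizations,
their value on a resolution is the d\'ecalage of the filtration by
skeleta. So they give the weight spectral sequence. For $A=\Z$ it is a
spectral sequence of (inductive limits of) mixed Hodge structures, by
applying [Bo] to the Hodge realization [Hu].

Let $V$ be smooth and quasi-projective. By the Gysin triangles of a
normal crossing compactification, $M(V)$ is an iterated extension of
motives $M(Y)\otimes\LL^c[-c]$ with $Y$ smooth projective and $c\ge0$.
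Thus, if $\Phi$ takes values in abelian groups,
$$H_s(\widetilde\Phi M(V))=0\quad\hbox{for}\ s>0.\leqno(1.2.1)$$
Moreover $\max(j,2c)-c\ge j/2$, and every motivic space $\X$ is a
colimit of such $V$. Hence
$$H_i(W^jM(\X))=0\quad\hbox{for}\ i<j/2.\leqno(1.2.2)$$

\ms\nin
{\bf 1.3.~Three properties of motives.}
Let $\DM(m)=\DM\otimes\LL^m$, and let $\DM_m$ be the quotient of $\DM$
by this localizing tensor ideal. Let $\DM_m^+$ be the closure of the
image of $\Ch$ under colimits and extensions. Call an object of $\DM_m$
{\it finite} if it is isomorphic to the image of a compact motive.
By [Ne], the finite objects form the Verdier quotient of the compact
objects of $\DM$ by those of $\DM(m)$. So they are closed under cones,
and they have classes $e(N)\in R/q^{2m}$, by which we mean $R$ modulo
the terms of degree at least $2m$.

We say that $N\in\DM$ is

\nin$\bu$ {\it positive} if it lies in $\DM_m^+$ for all $m$;

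\nin$\bu$ {\it of finite type} if it is finite in $\DM_m$ for all $m$,
so that $e(N)\in R$ is defined;

\nin$\bu$ {\it pure} if $H_s(\widetilde\Phi N)=0$ for $s\ne0$, whenever
$\Phi$ is an additive functor from $\Ch$ to abelian groups that vanishes
on $\Ch\otimes\LL^m$ for some $m$.

Such a $\widetilde\Phi$ factors through $\DM_m$. So a positive motive
satisfies the last condition for $s<0$. Every $M^c(X)$ is positive,
since it has a resolution. Purity passes to retracts and filtered
colimits.

\ms\nin
{\bf Lemma~1.4.} {\it Let $\X$ be a motivic space whose motive $N$ is
pure.

\nin{\rm(i)} We have $W^jN=\tau_{\ge j}C_{\bu}(\re\X,A)$.

\nin{\rm(ii)} If $N$ is of finite type, then
$e(N)=\sum_j[H_j(\re\X,\Z)]q^j$.}

\ms\nin
{\it Proof.} By purity for $\Phi=H_j(-,A)$, the complex
$W^jN/W^{j+1}N$ has homology only in degree $j$. So $W^jN/W^{j'}N$ has
homology only in degrees in $[j,j')$. Letting $j'\to\infty$ and using
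(1.2.2), we get (i).

For (ii), take $m$ with $j<2m$ and a compact $N'$ isomorphic to $N$ in
$\DM_m$. The extension of $H_j:\Ch\to K^b(\HS_j)$ sends $N'$ to a
bounded complex $w$. Its Euler characteristic is the coefficient of
$q^j$ in $e(N)$. By purity, every additive functor from $\HS_j$ to
abelian groups sends $w$ to a complex with homology only in degree $0$.
If the lowest term $w_a$ has $a<0$, the functor $\Hom(w_a,-)$ shows that
$w_{a+1}\to w_a$ is split surjective. If the highest term $w_b$ has
$b>0$, the functor $\Hom(\Hom(-,w_b),\Q/\Z)$ shows that
$w_b\to w_{b-1}$ is split injective. Removing contractible summands, we
see that $w$ is homotopy equivalent to $H_0(w)$. This is
$H_j(\re\X,\Z)$ by (i).\hfill$\square$

\ms\nin
{\bf 1.5.~Infinite loop spaces.}
A motivic spectrum is {\it very effective} if it is built from
suspension spectra of smooth varieties by colimits and extensions.
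Its underlying Nisnevich sheaf of spectra is then connective [Mo].
So $\Om$ commutes with filtered colimits and geometric realizations of
such spectra. Set
$$\mu(E)=M(\Om E)=\Z\oplus\overline\mu(E).$$
For a cofiber sequence $E'\to E\to E''$ of very effective spectra,
$\Om E\to\Om E''$ is a Nisnevich epimorphism. Hence
$$\Om E''=\bigl|\Om E\times(\Om E')^{\bu}\bigr|.\leqno(1.5.1)$$
The skeleta give an exhaustive filtration of $\mu(E'')$ with graded
pieces
$$\mu(E)\otimes I^{\otimes s}[s]\quad(s\ge0),\qquad
I:=\overline\mu(E').\leqno(1.5.2)$$

\ms\nin
{\bf Lemma~1.6.} {\it In this situation assume $I\in\DM(1)$.

\nin{\rm(i)} If $I\in\DM(m)$, then $\mu(E)\to\mu(E'')$ is an isomorphism
in $\DM_m$.

\nin{\rm(ii)} If $I$ and $\mu(E'')$ are positive, so is $\mu(E)$.

\nin{\rm(iii)} If $I$ and $\mu(E'')$ are of finite type, so is $\mu(E)$,
and $e(\mu E)=e(\mu E')\,e(\mu E'')$.}

\ms\nin
{\it Proof.} By (1.5.2), the image of $\mu(E)$ in $\DM_m$ is an iterated
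extension of $\mu(E'')$ and the $\mu(E)\otimes I^{\otimes s}[s-1]$ for
$1\le s<m$. This gives (i). Tensoring with $I$ defines a functor
$\DM_{m-1}\to\DM_m$. It sends $\DM_{m-1}^+$ into $\DM_m^+$ in case (ii),
and it preserves finiteness in case (iii). So both properties of
$\mu(E)$ follow by induction on $m$, starting from $\DM_0=0$.
Finally (1.5.2) gives $e(\mu E'')=e(\mu E)\sum_s(-e(I))^s$.
\hfill$\square$

\bs\bs
\centerline{\bf 2. Symmetric products and algebraic cobordism}

\bs\nin
{\bf 2.1.~Two monoids.}
For $Y$ projective, set $\Nc(Y)=\coprod_n\Sc^nY$. Its sections over a
connected smooth $V$ form the free commutative monoid on the integral
closed subschemes of $V\times Y$ that are finite and surjective over $V$
([SV], Th.~6.8). So its group completion is $\Z_{\rm tr}(Y)$.

For $Y$ smooth projective, let $\Fc(Y)(V)$ be the groupoid of diagrams
$V\leftarrow Z\to Y$ with $Z\to V$ finite syntomic, that is, finite,
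flat and a local complete intersection. It is an $E_\infty$-monoid under
disjoint union. By [EHK], Sect.~3.3--3.4 and 4.1,
$$\Om(\MGL\wedge Y_+)\simeq\Lm\bigl(\Fc(Y)^{\rm gp}\bigr).
\leqno(2.1.1)$$
The local complete intersection subschemes of length $n$ in
$\A^N\times Y$ that embed in $\A^N$ form a smooth quasi-projective
variety $V_{n,N}$. The space of embeddings of a finite scheme over an
affine base into $\A^\infty$ is $\A^1$-contractible ([EHK], Cor.~2.4.6,
cf.\ Lemma~3.5.1). Therefore
$$M(\Fc(Y))=\bigoplus_n\varinjlim_NM(V_{n,N}).\leqno(2.1.2)$$
The case $\Fc(pt)$ of the next lemma is in [BEH].

\ms\nin
{\bf Lemma~2.2.} {\it Let $\Gc$ be $\Nc(Y)$ or $\Fc(Y)$. Locally, every
section of $\Gc$ divides, up to $\A^1$-homotopy, a sum of points of
$Y(\C)$. Consequently $M(\Gc^{\rm gp})$ is an iterated filtered colimit
of copies of $M(\Gc)$.}

\ms\nin
{\it Proof.} Let $V$ be the spectrum of a local ring of a smooth
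variety. A finite $V$-scheme is semilocal, so any morphism from it to
$\PP^d$ factors through an affine chart $\A^d$.

Let $z$ be a prime cycle in $\Nc(Y)(V)$, and $Y'$ the closure of its
image in $Y$. Choose a finite surjection $\phi:Y'\to\PP^d$. The cycle
$\phi^*\phi_*z-z$ is effective, as one sees at the generic point of $V$.
Scaling in an affine chart gives a homotopy from $\phi_*z$ to a multiple
of a point. Applying $\phi^*$ proves the first assertion for $\Nc(Y)$.

Let $(Z,f)\in\Fc(Y)(V)$. We may assume $Y$ connected. A general
projection $\phi:Y\to\PP^d$ is finite syntomic, and \'etale at the
images of the closed points of $Z$. Then $Z$ is open and closed in
$Z\times_{\PP^d}Y$. Contract $\phi f$ in an affine chart to a regular
value $o$ of $\phi$, and pull back $\phi$ along the contraction.
This gives a homotopy from $Z\times_{\PP^d}Y$ to
$\sum_{\phi(y)=o}(Z,y)$. So we may assume that $f$ is constant.

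Embed $Z$ in $\A^N_V$ with ideal $J$. Then $J/J^2$ is free over
$\mathcal O(Z)$, and we lift a basis to $g_1,\dots,g_N\in J$.
Choose monic polynomials $h_i(x_i)\in J$. After adding
$x_i^{D-2\deg h_i}h_i^2$ to $g_i$ with $D$ large, we have
$\deg(g_i-x_i^D)<D$. The equations
$\lambda g_i+(1-\lambda)(x_i^D-1)$ define a finite syntomic scheme over
$V\times\A^1$. Its fiber at $0$ consists of $D^N$ copies of $V$.
Its fiber at $1$ contains $Z$ as an open and closed subscheme, by
Nakayama's lemma. This proves the first assertion.

Let $\Gc'$ be obtained from $\Gc$ by inverting the points of $Y(\C)$.
The map $\Gc'\to\Lm\Gc'$ is surjective on sheaves of components ([MV],
Sect.~2, Cor.~3.22). So $\Lm\Gc'$ is grouplike, and it equals
$\Lm(\Gc^{\rm gp})$ by the universal property. The chain algebra of
$\Gc'$ is the corresponding localization of the chain algebra of $\Gc$,
which is computed by telescopes, see [BEH], Sect.~3.\hfill$\square$

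\ms
The following is a motivic form of the theorems of Dold--Thom [DT] and
Steenrod. Results of this kind are due to Voevodsky [V3].

\ms\nin
{\bf Proposition~2.3.} {\it Let $(Y_{\bu},D_{\bu})$ be a simplicial pair
of projective varieties with $|Y_{\bu}/D_{\bu}|$ connected. Set
$N_n=|M^c(\Sc^n(Y_{\bu}\setminus D_{\bu}))|$. Then
$$\mu(\gamma N_1)\simeq\bigoplus_{n\ge0}N_n.$$
For a constant pair $(Y,\{y\})$, the left-hand side is
$\varinjlim_mM(\Sc^mY)$, and $M(\Sc^mY)$ is identified with
$\bigoplus_{n\le m}N_n$.}

\ms\nin
{\it Proof.} For a single pair set $\Qc=\Nc(Y)/\Nc(D)$. Over a connected
smooth $V$, this is the free commutative monoid on the prime cycles not
contained in $V\times D$. Filter it by degree. Then
$\Qc_{\le n}/\Qc_{\le n-1}=\Sc^nY/\partial_n$ as pointed presheaves.
By (1.1), its reduced motive is $M^c(\Sc^n(Y\setminus D))$.
Define
$$\sigma_n:\Qc\to\Z_{\rm tr}(\Sc^nY)/\Z_{\rm tr}(\partial_n),\qquad
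y_1+\dots+y_d\mapsto\sum_{|J|=n}\Bigl[\sum_{i\in J}y_i\Bigr].$$
This map is zero on $\Qc_{\le n-1}$ and tautological on
$\Qc_{\le n}/\Qc_{\le n-1}$. So the $\sigma_n$ give a filtered
equivalence $M(\Qc)\simeq\bigoplus_nM^c(\Sc^n(Y\setminus D))$, natural
in the pair. If $D$ is a point, then $\Qc_{\le m}=\Sc^mY$.

Since $\Om\gamma N_1=\Lm(|\Qc_{\bu}|^{\rm gp})$, it remains to show that
$\Lm|\Qc_{\bu}|$ is grouplike. By Lemma~(2.2), it is enough to show that
each $y\in Y_0(\C)$ is invertible in it. Suppose that $y$ and $y'$ lie
on an irreducible curve. By Riemann--Roch on its normalization, $y$
divides $ny'$ up to $\A^1$-homotopy for $n$ large. So invertibility
depends only on the connected component of $Y_0$. It holds on $D_0$, and
the two faces of a point of $Y_1$ have the same class. The assertion now
follows from connectedness.\hfill$\square$

\ms\nin
{\bf 2.4.~The resolution of motivic cohomology.}
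Let $a_i:T^i\to\MGL$ be the images of polynomial generators of the
Lazard ring. As in [HHR], Sect.~2.4, they give a map of associative
algebras from $P^{\rm m}:=\bigwedge_i\bigvee_nT^{in}$ to $\MGL$.
The algebra $P^{\rm m}$ is graded, and its part of degree $i$ is a sum
of $\nu_i$ copies of $T^i$, where $\nu_i$ is the number of partitions of
$i$. The main theorem of [Ho] states that
$$\MGL\wedge_{P^{\rm m}}\Sp^0=\MGL/(a_1,a_2,\dots)\simeq\MZ.$$
So the bar construction $K^{\rm m}_{\bu}$ has realization $\MZ$, and
$\re K^{\rm m}_{\bu}=K_{\bu}$. Set
$F_i=\MGL\wedge_{P^{\rm m}}P^{\rm m}_{\ge i}$. Then $F_0=\MGL$, the
spectrum $\Sigma^{-i}F_i$ is very effective, and $F_i/F_{i+1}$ is a sum
of $\nu_i$ copies of $\MZ\wedge T^i$.

For $Y$ smooth projective and $i\ge1$, Proposition~(2.3) gives
$$\overline\mu(\MZ\wedge T^i\wedge Y_+)
=\bigoplus_{n\ge1}M^c(\Sc^n(Y\times\A^i)).\leqno(2.4.1)$$
The center of mass splits off a factor $\A^i$ from
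$\Sc^n(Y\times\A^i)$. By a lemma of Totaro ([G\"o], Lemma~4.4 and its
proof), $\Sc^n(U\times\A^1)\to\Sc^nU$ is a vector bundle of rank $n$
over each stratum of a stratification, for any quasi-projective $U$.
So the $n$-th summand lies in $\DM(\max(i,n))$ and has class
$L^{ni}e(\Sc^nY)$. Thus (2.4.1) is positive, of finite type and in
$\DM(i)$, and
$$e\bigl(\mu(\MZ\wedge T^i\wedge Y_+)\bigr)=\zeta_Y(L^i).
\leqno(2.4.2)$$

\ms\nin
{\bf Proposition~2.5.} {\it Let $E=\MGL\wedge T^k\wedge Y_+$ with $Y$
smooth projective and $k\ge0$.

\nin{\rm(i)} The natural map $\re\Om E\to\Om\re E$ is an equivalence.

\nin{\rm(ii)} The motive $\mu(E)$ is pure.

\nin{\rm(iii)} If $k\ge1$, then $\mu(E)$ is of finite type, and
$e(\mu E)=\prod_{i\ge0}\zeta_Y(L^{k+i})^{\nu_i}$.}

\ms\nin
{\it Proof.} Set $E_i=(\MGL/F_i)\wedge T^k\wedge Y_+$.

For $E'$ very effective, let $\rho(E')$ be the connective spectrum of
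the grouplike $E_\infty$-space $\re\Om E'$. By (1.5.1), $\rho$ preserves
cofiber sequences. We have $\rho(\MZ)=H\Z=\re\MZ$. The spectrum
$\rho(\MZ\wedge Y_+)$ is the group completion of $\coprod_n\Sc^nY(\C)$.
By [DT], the map $H\Z\wedge Y(\C)_+\to\rho(\MZ\wedge Y_+)$ induced by
$(n,y)\mapsto ny$ is an equivalence. Its composition with
$\rho\to{\rm Re}$ is the K\"unneth equivalence. So $\rho\to{\rm Re}$ is
an equivalence on $\MZ\wedge Y_+$. Now $T^i\wedge Y_+$ is a stable
retract of $((\PP^1)^i\times Y)_+$. So the same holds on
$\MZ\wedge T^i\wedge Y_+$, and then on $E_i$. Both functors send the
fiber of $E\to E_i$ to an $i$-connective spectrum. This proves (i).

We next show that $\mu(E)\to\mu(E_m)$ is an isomorphism in $\DM_m$ for
$m\ge1$. Let $Z_i$ be the cofiber of $\mu(E)\to\mu(E_i)$. Applying
(1.5.2) repeatedly to sequences $E'\to0\to\Sigma E'$, we see that
$\overline\mu(\Sigma^iE')$ is $i$-connective for the homotopy
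$t$-structure when $E'$ is very effective. So $Z_i$ is $i$-connective,
again by (1.5.2). By Lemma~(1.6)(i) and (2.4), $Z_i\cong Z_m$ in $\DM_m$
for all $i\ge m$. The localization functor of $\DM_m$ sends $Z$ to the
cofiber of
$$Z_{-m}\otimes\Z(m)[m]\to Z,$$
where $Z_{-m}$ is the $m$-fold contraction [HK]. It preserves
$i$-connectivity, since contraction is $t$-exact. The localization of
$Z_m$ is thus $i$-connective for all $i$, so it is zero.

The motive $\mu(E_1)$ is positive, by (2.4) if $k\ge1$ and by
Lemma~(2.2) for $\Nc(Y)$ if $k=0$. By Lemma~(1.6)(ii), all $\mu(E_m)$
are positive. Hence $\mu(E)$ is positive. In the same way, (iii) follows
from Lemma~(1.6)(iii) and (2.4.2).

For (ii), it remains to prove $H_s(\widetilde\Phi\mu(E))=0$ for $s>0$.
Passing to retracts, we may assume $k=0$. By (2.1.1), (2.1.2) and
Lemma~(2.2), the motive $\mu(E)$ is an iterated filtered colimit of
motives of smooth quasi-projective varieties. So (1.2.1) applies.
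\hfill$\square$

\ms\nin
{\bf 2.6.~Hodge structures.}
Let $E$ be very effective with $\re\Om E=\Om\re E$. The Hodge
realization of $\mu(E)$ makes $H_{\bu}(\Om\re E,\Q)$ a Hopf algebra in
inductive limits of mixed Hodge structures, with $H_0$ of type $(0,0)$.
Its primitive elements form a substructure. The counit
$\Sigma^\infty\Om E\to E$ induces a morphism from it to
$H_{\bu}(\re E,\Q)$, which is bijective in positive degrees by the
Milnor--Moore theorem. So (0.2) is an isomorphism of mixed Hodge
structures. Thus the structures defined in the introduction are those
of the Hodge realization.

\ms\nin
{\bf 2.7.~Proof of Theorem~1 and Corollary~1.}
The hypothesis says that $|Y_{\bu}/D_{\bu}|$ is connected. We have
$\gamma N_1=\MZ\wedge|X_{\bu}|=|K^{\rm m}_{\bu}\wedge X_{\bu}|$.
So Proposition~(2.3) and (1.5) give
$$\bigoplus_{n\ge0}N_n\simeq
\bigl|\mu(K^{\rm m}_{\bu}\wedge X_{\bu})\bigr|.\leqno(2.7.1)$$
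Each $K^{\rm m}_s\wedge X_s$ is a filtered colimit of retracts of
spectra $\MGL\wedge Y_+$ with $Y$ smooth projective. By
Proposition~(2.5), its infinite loop space has pure motive and Betti
realization $\Ec_s$. Applying $W^j$ to (2.7.1) and using Lemma~(1.4)(i),
we get an equivalence of filtered complexes
$$\bigoplus_{n\ge0}W^jN_n\simeq
\bigl|\tau_{\ge j}C_{\bu}(\Ec_{\bu},A)\bigr|.$$
The right-hand side is the d\'ecalage of the filtration by skeleta.
Together with (2.6), this proves Theorem~1.

For the corollary, choose compatible base points and take the constant
resolutions. The simplicial space $\Om(K_{\bu}\wedge X)$ is functorial
for pointed continuous maps. By the proof of Proposition~(2.5)(i), its
realization is identified with $\Sc^\infty X$ by the Dold--Thom
equivalence, which is also natural for such maps. Finally,
$H_{\bu}(\Sc^nX,A)$ is a filtered direct summand of
$H_{\bu}(\Sc^\infty X,A)$ by Proposition~(2.3).\hfill$\square$

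\ms\nin
{\bf 2.8.~Proof of Theorem~2.}
Proposition~(2.5), Lemma~(1.4)(ii) and (2.6) give
$$\Psi_k=\prod_{i\ge0}\zeta_X(L^{k+i})^{\nu_i}\qquad(k\ge1).
\leqno(2.8.1)$$
We invert this by Euler's identity
$\bigl(\sum_i\nu_iz^i\bigr)^{-1}=\sum_l(-1)^lz^{l(3l-1)/2}$.
For the last assertion, suppose that a series $ct^n+\cdots\in R[[t]]$
vanishes at all $L^k$. Then $cL^{kn}$ has no terms of degree below
$2k(n+1)$. Multiplication by $L$ is injective and raises degrees by $2$.
So $c$ has no terms of degree below $2k$ for any $k$, and $c=0$.
The same argument applies to $R_p$.\hfill$\square$

\bs\bs
\centerline{\bf 3. The product formula}

\bs\nin
{\bf 3.1.~Wilson spaces.}
For a connected spectrum $E$ of finite type over $\La$, set
$\langle E\rangle=\sum_j[H_j(\Om E,\La)]q^j\in R_p$. This turns wedges
into products. The spectrum $\MU_{(p)}$ is a wedge of even suspensions
of the Brown--Peterson spectrum $\BP$, with one copy in degree $0$.
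The series counting these copies is invertible, so (2.8.1) implies
$$\langle\Sigma^{2k}\BP\wedge X_+\rangle
=\prod_{i\ge0}\zeta_{X,p}(q^{2k+2i})^{\rho_i},\qquad
\rho_i:={\rm rank}\,\pi_{2i}\BP.\leqno(3.1.1)$$
As in (2.8), these identities for $k\ge1$ determine $\zeta_{X,p}$.
We may also replace $\MU$ by $\BP$ in condition (c).

We use two facts about the spaces $\BPu_j=\Om\Sigma^j\BP$ for $j\ge1$.

\ms\nin
(W1) The homology $H_{\bu}(\BPu_j,\La)$ is torsion-free. For $j$ even,
it and its dual are polynomial algebras [Wi]. By [RW1], each of them is
then a tensor product of {\it Witt Hopf algebras} $\La[x_0,x_1,\dots]$.
Here $\deg x_0$ is even, $\deg x_i=p^i\deg x_0$, and the elements
$w_n=\sum_{i\le n}p^ix_i^{p^{n-i}}$ are primitive.

\ms\nin
(W2) Let $c\in\pi_{2l}\BP$ be not divisible by $p$, and let $k\ge1$.
The map $c_*:H_{\bu}(\BPu_{2k+2l},\F_p)\to H_{\bu}(\BPu_{2k},\F_p)$ is
nonzero on indecomposables in degree $2(1+p+\dots+p^{k+l-1})$.
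Indeed, the elements $[v^I]\circ b_{(0)}\circ\dots\circ b_{(k+l-1)}$,
for the monomials $v^I\in\pi_{2l}\BP$, belong to the basis of
indecomposables given in [RW2], Th.~5.3.

\ms\nin
{\bf 3.2.~Multiplication by $p^r$.}
In a Witt Hopf algebra, let $f_i$ be the image of $x_i$ under
multiplication by $p^r$, and let $I$ be the ideal generated by the
$f_i$. Since $p=VF$ on Witt vectors in characteristic $p$, we have
modulo $p$
$$f_i\equiv0\ \ (i<r),\qquad f_i\equiv x_{i-r}^{p^r}\ \ (i\ge r).
\leqno(3.2.1)$$
Set $g_n=p^{n-r}f_n$. The identity $w_n(f)=p^rw_n(x)$ reads
$w_n=g_n+\sum_{i<n}g_if_i^{p^{n-i}-1}$. By induction, $g_n$ is integral
and $w_n\equiv g_n$ modulo $I$. Therefore
$$p^bw_n\in I\quad\hbox{if}\ b\ge0\ \hbox{and}\ b+n\ge r.
\leqno(3.2.2)$$
Let $z_{j,i}$ be the components of the $j$-fold Frobenius of
$(x_0,x_1,\dots)$. Thus
$$\sum_{l\le i}p^lz_{j,l}^{p^{i-l}}=w_{i+j},\qquad
z_{j,i}\equiv x_i^{p^j}\pmod p.\leqno(3.2.3)$$

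Call a spectrum $\Theta$ {\it elementary} if it is a $p$-local sphere
$\Sp^a$ or a Moore spectrum $\Sp^a/p^r$. For $a\ge0$, let $Z_\Theta(t)$
be $(1-(-q)^at)^{-(-1)^a}$ in the first case, and $Z_{a,r}(t)$ in the
second.

\ms\nin
{\bf Proposition~3.3.} {\it For such $\Theta$ and $k\ge1$, we have}
$$\langle\Sigma^{2k}\BP\wedge\Theta\rangle
=\prod_{i\ge0}Z_\Theta(q^{2k+2i})^{\rho_i}.$$

\nin
{\it Proof.} For spheres this follows from (W1) and (0.2). Let
$\Theta=\Sp^a/p^r$, and set $W=\BPu_{2k+a+\ep}$ and
$F=\Om\Sigma^{2k}(\BP\wedge\Theta)$.

If $\ep=0$, then $F$ is the homotopy quotient of $W$ by $W$ acting
through $p^r$. Let $\Hc=H_{\bu}(W,\La)$, and let $\Bc$ be the Pontryagin
algebra of chains on $F$. If $\ep=1$, then $F$ is the fiber of
$p^r:W\to W$. Let $\Hc=H^{\bu}(W,\La)$, and let $\Bc$ be the algebra of
cochains on $F$. In both cases there is a ring map $\Hc/I\to H(\Bc)$,
where $I$ is generated by the $f_i$ of all the Witt factors of $\Hc$.

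We first work modulo $p$; for $r=1$ compare [RW3]. The bar spectral
sequence if $\ep=0$, and the Eilenberg--Moore spectral sequence if
$\ep=1$, is multiplicative and converges to $H(\Bc/p)$. Its $E^2$-term
is the Koszul homology of the $f_i$ on $\Hc/p$. By (3.2.1), this is an
exterior algebra over
$$\overline\Hc:=\Hc/(p,I)=\bigotimes\F_p[x_i]/(x_i^{p^r}),$$
with generators $[x_0],\dots,[x_{r-1}]$ for each Witt factor. These have
bar degree $1$, so the spectral sequence degenerates. Hence $H(\Bc/p)$
is free over $\overline\Hc$ on the square-free monomials in any lifts
$y_j$ of the $[x_j]$.

Now fix a Witt factor and $j<r$, and set $b=r-j$. In the bar
construction over $\La$, the boundary of $[x_j]$ represents
$f_j=p^bg_j$ up to sign. After adding a chain of bar degree $0$, this
boundary is $p^b$ times a cycle representing $g_j$. Moreover
$g_j\equiv w_j=z_{j,0}$ modulo $I$. So there are $\eta_0,z_0\in\Bc$ such
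that $z_0$ represents $z_{j,0}$, $d\eta_0=p^bz_0$, and the class of
$\eta_0$ modulo $p$ is a lift $y_j$. For $i\ge1$, choose a cycle $z_i$
representing $z_{j,i}$. By (3.2.2) and (3.2.3) there is $\omega_i\in\Bc$
with $d\omega_i=p^{b-1}\sum_{l\le i}p^lz_l^{p^{i-l}}$. Define
inductively
$$\eta_i=p\,\omega_i-\sum_{l<i}\eta_l\,z_l^{p^{i-l}-1},
\qquad\hbox{so that}\quad d\eta_i=p^{b+i}z_i.\leqno(3.3.1)$$
Write $n\ge1$ in base $p$ as $\sum_{i\ge v}n_ip^i$ with $n_v\ne0$, and
set
$$\lambda_n=z_v^{n_v}z_{v+1}^{n_{v+1}}\cdots,\qquad
\theta_n=\eta_v\,z_v^{n_v-1}z_{v+1}^{n_{v+1}}\cdots,\qquad
\lambda_0=1.$$
Then $d\theta_n=p^{b+v}\lambda_n$. Let $\Bc_j$ be the free
$\La$-complex on symbols $\lambda_n,\theta_n$ with this differential.
It is one of Cartan's elementary complexes [Ca]. Multiplication in a
fixed order gives a chain map
$$\bigotimes\Bc_j\to\Bc,\leqno(3.3.2)$$
where the product runs over all Witt factors and all $j<r$.

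We claim that (3.3.2) is a quasi-isomorphism. The monomials in the
$z_{j,i}$ $(j<r)$ with all exponents below $p$ form a basis of
$\overline\Hc$. Give $z_{j,i}$ the size $p^i$, and extend additively to
monomials. In $\overline\Hc$ we have $z_{j,i}^p=z_{j+1,i}$ and
$z_{r,i}=0$. So any other monomial is zero or equals a basis element of
smaller size. By (3.3.1), the class of $\eta_i$ modulo $p$ is $y_j$
times a polynomial in $z_0,\dots,z_{i-1}$ whose terms have size $p^i-1$.
Its only term with all exponents below $p$ is
$(-1)^i(z_0\cdots z_{i-1})^{p-1}$. Thus $\theta_n$ has class
$\pm y_j\lambda_{n-1}$, up to $y_j$ times terms of smaller size.
It follows that (3.3.2) induces a triangular matrix with diagonal
entries $\pm1$ on homology modulo $p$. Both sides have homology of
finite type, so the claim follows.

Set $\Pi(x)=\prod_{j<r}G^{\ep}_{r-j}(x^{p^j})$. By the claim, a Witt
factor with $\deg x_0=d$ contributes $\Pi(q^d)$ to the class of
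$H_{\bu}(F,\La)$. (If $\ep=1$, passing from cohomology to homology
lowers the degree of torsion by one.) Now
$$\Pi(q^d)=\prod_{i\ge0}\Pi(q^{\deg x_i})/\Pi(q^{p\deg x_i}),$$
and $\Hc$ has $\rho_i$ generators in degree $2k+a+\ep+2i$.
This gives the formula.\hfill$\square$

\ms\nin
{\bf Lemma~3.4.} {\it Let
$\kappa:\BP\wedge\Theta\to\BP\wedge\Theta'$ be a nonzero $\BP$-linear
map with $\Theta,\Theta'$ elementary. For infinitely many $j>0$, the map
$\Om\Sigma^j\kappa$ is nonzero on reduced homology with coefficients in
$\F_p$.}

\ms\nin
{\it Proof.} After a shift the target is $\BP/p^r$ with
$1\le r\le\infty$, where $r=\infty$ stands for $\BP$. Consider maps
$$\Sigma^{2l}\BP\buildrel c\over\longrightarrow\BP\to\BP/p^r,\qquad
c=p^mc',\quad p\nmid c',\quad m<r.\leqno(3.4.1)$$
If the restriction of $\kappa$ to the bottom cell of $\Theta$ is
nonzero, it has this form. Otherwise $\Theta=\Sp^{2l-1}/p^s$, and
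$\kappa$ is the projection to the top cell followed by a map (3.4.1)
with $m<s$.

Take $j=2k$ large. The degree in (W2) is not divisible by $2p$, so the
indecomposables in that degree are spanned by generators $x_0$ of Witt
factors. Hence $\xi=c'_*x_0$ is indecomposable for some Witt factor of
$H_{\bu}(\BPu_{2k+2l},\F_p)$. By (3.2.1) we have $c_*x_m=\xi^{p^m}$.
Since $m<r$, this is nonzero in $\overline\Hc$, hence in the homology of
$\Om\Sigma^{2k}\BP/p^r$. This settles the first case.

In the second case we must also lift $x_m$ to the fiber of $p^s$ on
$\BPu_{2k+2l}$. By the proof of Proposition~(3.3), the kernel of the
restriction to this fiber in cohomology is the ideal generated by the
image of $(p^s)^*$ in positive degrees. The subcoalgebra
$\F_p[x_0,\dots,x_m]$ annihilates this ideal, since $p^s$ acts trivially
on it. So $x_m$ lifts.\hfill$\square$

\ms\nin
{\bf 3.5.~Proof of Theorem~3.}
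Let $\Theta_1,\dots,\Theta_N$ be the elementary spectra corresponding to
the cyclic summands of $H_{\bu}(X,\La)$. The right-hand side of (0.3) is
$\prod_iZ_{\Theta_i}(t)$.

Assume (c). The section gives a map $\bigvee_i\Theta_i\to\BP\wedge X_+$.
Its $\BP$-linear extension is an equivalence, since it is a map of
connective $\BP$-modules that becomes an equivalence after base change
to $H\La$. So (a) follows from (3.1.1) and Proposition~(3.3).
Clearly (a) implies (b).

Assume (b). A homology decomposition gives a filtration
$0=E_0\to\dots\to E_N$ of the $p$-local suspension spectrum of $X_+$
with $E_i/E_{i-1}=\Theta_i$, in a suitable order. For $k\ge1$ we get
principal fibrations with connected fibers
$$\Om\Sigma^{2k}(\BP\wedge E_{i-1})\to\Om\Sigma^{2k}(\BP\wedge E_i)
\to\Om\Sigma^{2k}(\BP\wedge\Theta_i).$$
The Poincar\'e series over $\F_p$ of each total space is at most the
product of those of the fiber and the base. By (b), (3.1.1) and
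Proposition~(3.3), all these inequalities are equalities. So the Serre
spectral sequences degenerate. In homology, the inclusions of the fibers
are therefore injective and the projections are surjective.

Let $\kappa_i:\Sigma^{-1}\BP\wedge\Theta_i\to\BP\wedge E_{i-1}$ be the
attaching map. Injectivity shows that $\Om\Sigma^{2k}\kappa_i$ is zero
on reduced homology, and surjectivity shows the same for
$\Om\Sigma^{2k+1}\kappa_i$. Suppose by induction that the $\BP$-module
$\BP\wedge E_{i-1}$ is the wedge of the $\BP\wedge\Theta_j$ for $j<i$.
By Lemma~(3.4), all components of $\kappa_i$ vanish. So the unit
$\Theta_i\to\BP\wedge\Theta_i$ lifts to $\BP\wedge E_i$, and the
induction continues. These lifts give a homomorphism
$\bigoplus_iH_{\bu}(\Theta_i,\La)\to\BP_{\bu}(X)$. Its composition with
the Thom homomorphism is the identity on graded pieces, hence bijective.
This proves (c).\hfill$\square$

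\ms\nin
{\bf 3.6.~Proof of Corollary~2.}
If $X$ is smooth projective without $p$-torsion, the Atiyah--Hirzebruch
spectral sequence degenerates. The Thom homomorphism is then a
surjection onto a free module, so (c) holds.

Both sides of (0.3) turn sums in the Grothendieck group of varieties
into products. So for the second assertion we may assume $X$ connected,
smooth and projective of dimension $d\le p$. The fiber of $\BP\to H\La$
is $(2p-2)$-connective. So
$\widetilde\BP_a(X)\to\widetilde H_a(X,\La)$ is bijective for
$a\le2p-2$ and surjective for $a=2p-1$. The fundamental class lifts
because $X$ is a complex manifold. Since $H_{2d-1}$ and $H_{2d}$ are
torsion-free, (c) follows.

Under (c), the Milnor operation $Q_1$ vanishes on $H^{\bu}(X,\F_p)$.
Indeed, it is a derivation that vanishes on the cohomology of $\BP$ and
of elementary spectra, hence on that of $\BP\wedge X_+$. For $u\in H^1$
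we have $Q_1u=\pm(\beta u)^p$, where $\beta$ is the Bockstein. So it is
enough to find a smooth projective variety of dimension $p+1$ with a
class $u\in H^1(-,\F_p)$ such that $(\beta u)^p\ne0$.

Let $t:\Gamma\to\PP^1$ be a cyclic cover of degree $p$, branched at
three points $x,y,z\in\A^1$ and possibly at others. Let $B$ be smooth
projective, and $\widetilde B\to B$ the $\Z/p$-torsor of a class
$\chi\in H^1(B,\F_p)$. Set
$$B'=(\widetilde B\times\Gamma)/(\Z/p),\qquad\pi:B'\to B.$$
The three branch points give disjoint sections $D_x,D_y,D_z$ of $\pi$.
The function $(t-x)/(t-y)$ on $B'$ has divisor $p(D_x-D_y)$. It defines
a Kummer class $u\in H^1(B',\F_p)$, normalized by $\beta u=D_x-D_y$.
Define $u'$ in the same way with $z$ in place of $y$. The restriction of
$u$ to $D_x$ or $D_y$ is a nonzero multiple of $\chi$, given by the
rotation number of the fixed point. These numbers can be prescribed.
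So we may assume, with $g$ a generator of $\F_p^\times$,
$$u|_{D_x}=u'|_{D_x}=\chi,\qquad u|_{D_y}=g\chi,\qquad u'|_{D_y}=0.$$
Since $\pi_*(\alpha\cdot\beta u)=\alpha|_{D_x}-\alpha|_{D_y}$ for any
class $\alpha$, we get
$$\pi_*\bigl(u(\beta u)^{m+1}\bigr)=(1-g^{m+1})\,\chi(\beta\chi)^m,
\leqno(3.6.1)$$
$$\pi_*\bigl(u'(\beta u)^{m+1}\bigr)=\chi(\beta\chi)^m.\leqno(3.6.2)$$

Start with an elliptic curve $B_0$ and classes $\eta,\chi_0$ of degree
$1$ with $\eta\chi_0\ne0$. Note that $\beta\eta=0$. Let $B_{m+1}$ be the
variety constructed from $(B_m,\chi_m)$. For $m+1\le p-2$ take
$\chi_{m+1}=u$. By (3.6.1), $\eta\chi_m(\beta\chi_m)^m\ne0$ for all
$m\le p-2$. By (3.6.2) we then have $\eta(\beta u)^{p-1}\ne0$ on
$B_{p-1}$. So one of the choices $\chi_{p-1}=u$ or $u+\eta$ satisfies
$\chi_{p-1}(\beta\chi_{p-1})^{p-1}\ne0$. By (3.6.2) again,
$(\beta u)^p\ne0$ on $B_p$, which has dimension $p+1$.\hfill$\square$

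\ms\nin
{\bf Remark~3.7.}
For $n=p=2$ and $X$ as in (c), formula (0.4) can be checked against
[To], since the Hilbert scheme $X^{[2]}$ is obtained from $\Sc^2X$ by
replacing the diagonal with $\PP(TX)$. Each summand $\Z/2$ of
$H_a(X,\Z)$ adds one element to the kernel computed in [To], Th.~2.1.
By the localization sequence, this lowers by one the Betti numbers of
$X^{[2]}$ in degrees $2a+\ep$ and $2a+\ep+1$. This is the correction
term in (0.4). For an Enriques surface the total correction is
$-q^3-2q^4-q^5$. (The table for this example in the arXiv version of
[To] displays it with the opposite sign.)

\end{document}
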